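\documentclass[10pt,leqno]{article}
\usepackage{times,mathrsfs,amsmath,amssymb}
\numberwithin{equation}{section}
\newcounter{PAR}[section]
\renewcommand{\thePAR}{\thesection.\arabic{PAR}}
\newcommand{\PAR}{\par\addvspace{2ex}\noindent\refstepcounter{PAR}{\bf\thePAR.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{\par\addvspace{1ex}\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill\rule{7pt}{7pt}\par\medskip}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\rc}{\mathscr{C}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\rM}{\mathscr{M}}
\newcommand{\rj}{\mathscr{J}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\se}{\sigma_{\rm ess}}
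\newcommand{\erg}{\mathrm{Erg}(\delta X)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ccup}{{\textstyle\bigcup}}

\begin{document}
\title{Ergodic localizations at infinity and essential spectrum\\
on arbitrary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
On any locally compact group, we show that the essential spectrum of a
quasi-local operator which vanishes at large momenta is the union, without
closure, of the spectra of its localizations along ergodic measures at
infinity. The usual localizations, which are limits of translates, suffice
if and only if the group is exact. Otherwise the union of their spectra need
not even be a Borel set.
\end{abstract}
\tableofcontents

\section{Introduction}\label{s:1}

Georgescu and Iftimovici \cite[Theorem 1.1]{GI} proved that
\begin{equation}\label{eq:gi}
\se(T)=\overline{\ccup_\vk\sigma(\vk.T)}
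\end{equation}
for the normal elements $T$ of a large $C^*$-algebra of operators on
$L^2(X)$. Here $X$ is an abelian locally compact group and the $\vk.T$ are
the limits at infinity of the translates of $T$. Later work removed the
closure and the normality assumption and allowed nonabelian $X$, under a
hypothesis of amenability type: exactness for groups, Property A for metric
spaces. Without this hypothesis \eqref{eq:gi} is false. Our purpose is to
prove a formula which needs no hypothesis on the group, and then to determine
when it reduces to the classical one. Earlier results are discussed in
Subsection \ref{ss:hist}.

\PAR\label{ss:main}
Let $X$ be a locally compact non-compact group with a left Haar measure, and
let $(U_gu)(x)=u(g^{-1}x)$ for $u\in L^2(X)$. Functions on $X$ are identified
with multiplication operators. Let $\rc(X)$ be the $C^*$-algebra of bounded
operators $T$ on $L^2(X)$ such that
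\begin{gather}
\lim_{g\to e}\|(U_g-1)T\|=\lim_{g\to e}\|(U_g-1)T^*\|=0,\label{eq:a}\\
\forall\ve>0\ \ \exists K\text{ compact}:\quad
A\cap KB=\emptyset\ \Longrightarrow\ \|\ind_AT\ind_B\|\le\ve,\label{eq:b}
\end{gather}
where $A,B\subset X$ are measurable. Condition \eqref{eq:b} is called
\emph{quasi-locality}.

Let $\cc(X)$ be the algebra of bounded functions with
$\sup_x|\vf(gx)-\vf(x)|\to0$ as $g\to e$. Its spectrum $\beta X$ is a
compactification of $X$, and $X$ acts on the boundary
$\delta X=\beta X\setminus X$ (these spaces are denoted $\beta_{\rm u}X$ and
$\delta_{\rm u}X$ in \cite{GI}). For $a\in\cc_{\rm c}(X)$ set
$U(a)=\int a(g)U_g\dd g$. The closed linear span $\re(X)$ of the operators
$\vf U(a)$ with $\vf\in\cc(X)$ is the reduced crossed product of $\cc(X)$ by
$X$, and $\re(X)\subset\rc(X)$. If $X$ is abelian, both are equal to the
algebra of \cite{GI}, by Proposition \ref{pr:ql} below and
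\cite[Theorem 3.10]{GI}. In general the inclusion may be strict
\cite{Oz,FLZ}.

We localize $T$ along \emph{measures} on $\delta X$. Let $\erg$ be the set of
Radon probability measures on $\delta X$ which are quasi-invariant and
ergodic under $X$. If $X$ is not $\sigma$-compact, these two words refer
instead to any fixed open $\sigma$-compact subgroup which contains sets $K$
as in \eqref{eq:b} for $\ve=1,1/2,1/3,\dots$. Each $\mu\in\erg$ gives a
unitary representation on $L^2(\delta X,\mu)$, namely
\begin{equation}\label{eq:koop}
(U^\mu_gf)(\vk)=r_g(\vk)f(g^{-1}\vk),\qquad
r_g=\big(\mathrm{d}(g\mu)/\mathrm{d}\mu\big)^{1/2}.
\end{equation}
The \emph{localization of $T$ along $\mu$} is an operator $\mu.T$ on
$L^2(\delta X,\mu)$. For $T\in\re(X)$ one keeps the expression of $T$ and
restricts its coefficients to the boundary:
\begin{equation}\label{eq:muT}
\mu.\big(\vf U(a)\big)=\vf|_{\delta X}\int a(g)U_g^\mu\dd g.
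\end{equation}
For general $T\in\rc(X)$ it is defined by a limit, see Proposition
\ref{pr:loc}. We denote by $\se(T)$ and $\|T\|_{\rm ess}$ the spectrum and
the norm of $T$ modulo compact operators. The following is our main result.

\begin{theorem}\label{th:main}
If $X$ is any locally compact non-compact group and $T\in\rc(X)$, then
\begin{equation}\label{eq:main}
\se(T)=\ccup_{\mu\in\erg}\,\sigma(\mu.T),\qquad
\|T\|_{\rm ess}=\max_{\mu\in\erg}\|\mu.T\|.
\end{equation}
If $T$ is normal, each nonzero point of $\se(T)$ is an eigenvalue of one of
the operators $\mu.T$.
\end{theorem}

As in \cite{GI}, an \emph{observable affiliated to} $\rc(X)$ is a
self-adjoint operator $H$ on a closed subspace of $L^2(X)$ whose resolvent,
extended by zero, belongs to $\rc(X)$. The observable $\mu.H$ is defined by
$\theta(\mu.H)=\mu.\theta(H)$ for $\theta\in\cc_0(\mathbb R)$. Let
$\sigma_{\rm p}$ denote the set of eigenvalues. Taking $T=(H-i)^{-1}$ we get:

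\begin{theorem}\label{th:obs}
If $H$ is an observable affiliated to $\rc(X)$, then
\begin{equation}\label{eq:obs}
\se(H)=\ccup_{\mu\in\erg}\,\sigma(\mu.H)
=\ccup_{\mu\in\erg}\,\sigma_{\rm p}(\mu.H).
\end{equation}
\end{theorem}

\begin{remark}{\rm
We work in a wider framework, described in Subsection \ref{ss:frame}. In
particular, Theorem \ref{th:obs} holds on every non-compact homogeneous space
of a $\sigma$-compact locally compact group. Both theorems hold for
quasi-local operators on every infinite discrete metric space of bounded
geometry, with or without Property A.
}\end{remark}

\PAR\label{ss:points}
Let $R_x$ be the unitary operator of right translation by $x$. The
localization of $T$ at a \emph{point} $\vk\in\delta X$ is the strong limit
$\vk.T=\lim_{x\to\vk}R_xTR_x^*$. It is a particular case of the preceding
notion: if $X$ is $\sigma$-compact, $\vk.T$ is unitarily equivalent to
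$\mu.T$ for a measure $\mu$ carried by the orbit of $\vk$ (Lemma
\ref{lm:orb}). The next theorem says when the other ergodic measures can be
omitted. The facts we need about exact groups are recalled in Section
\ref{s:app}. Amenable groups and connected groups are exact, but there are
finitely generated groups which are not \cite{Osa}.

\begin{theorem}\label{th:exact}
Let $X$ be a locally compact non-compact group and set
$\Sigma(T)=\bigcup_{\vk\in\delta X}\sigma(\vk.T)$. The following assertions
are equivalent:\\
(1) $X$ is exact;\\
(2) $\se(T)=\Sigma(T)$ for all $T\in\rc(X)$;\\
(3) $\se(T)=\overline{\Sigma(T)}$ for all self-adjoint $T\in\re(X)$;\\
(4) $\Sigma(T)$ is closed for all self-adjoint $T\in\re(X)$;\\
(5) $\Sigma(T)$ is a Borel set for all normal $T\in\re(X)$.\\
If $X$ is not exact, every analytic subset of the unit circle $\mathbb T$ is
equal to $\Sigma(T)\cap\mathbb T$ for some normal $T\in\re(X)$.
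\end{theorem}

The failure of \eqref{eq:gi} can already be seen at the bottom of the
essential spectrum of a Schr\"odinger operator. We state this for graphs.
Here $\Delta$ is the positive graph Laplacian and the $\vk.H$ are the limit
operators of \cite{SW}, which act on the limits at infinity of the graph.

\begin{theorem}\label{th:graph}
For an infinite connected graph $X$ of bounded degree, the following
assertions are equivalent:\\
(1) $X$ has Property A;\\
(2) $\se(H)=\bigcup_\vk\sigma(\vk.H)$ for all $H=\Delta+V$ with $V$ real and
bounded;\\
(3) $\inf\se(H)=\inf\bigcup_\vk\sigma(\vk.H)$ for all such $H$.
\end{theorem}

\PAR\label{ss:ex}
Two examples may clarify Theorem \ref{th:obs}. First let $X=\mathbb R^n$ and
$H=-\sum_j\partial_j^2$. There are invariant ergodic probability measures
$\mu$ on $\delta X$, and for each of them the plane wave
$\mathrm e^{ik\cdot x}\in\cc(X)$ is a unit vector of $L^2(\delta X,\mu)$ and
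an eigenvector of $\mu.H$ with eigenvalue $|k|^2$.

Now let $X$ be the disjoint union of an expander sequence of finite graphs
$X_n$. Then $0$ is an isolated point of $\se(\Delta)$, and it belongs to the
spectrum of no limit operator. On the other hand, the cluster points of the
normalized counting measures of the $X_n$ are invariant measures on
$\delta X$. Hence there is an invariant ergodic measure $\mu$, and the
constant function is an eigenvector of $\mu.\Delta$ with eigenvalue $0$.

\PAR\label{ss:hist}
We now compare our results with the literature. For $X=\mathbb Z^n$, the
description of $\se(T)$ by limit operators is due to Rabinovich, Roch and
Silbermann \cite{RRS}; Last and Simon \cite{LaS} treated Schr\"odinger and
Jacobi operators by geometric methods. Roe \cite{Roe} considered exact
discrete groups, and Georgescu \cite{Ge1} proved \eqref{eq:gi} on metric
measure spaces with Property A. That neither the closure nor normality is
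needed was shown by Lindner and Seidel \cite{LiS} for $\mathbb Z^n$, by
\v Spakula and Willett \cite{SW} for discrete spaces with Property A, and by
Georgescu \cite{Ge2} for $\mathbb R^n$. See also \cite{HS} for metric measure
spaces, \cite{AZ} for groupoids and \cite{FH} for abelian groups. Several of
these papers deal with $L^p$ spaces, whereas we consider only $p=2$.

The closest earlier work is \cite{SW}. It is also shown there that the limit
operator criterion fails on each space without Property A. The reason is the
existence of non-compact \emph{ghosts}, operators all of whose localizations
at points are zero. Their existence was proved by Roe and Willett \cite{RW},
and for second countable groups by Brodzki, Cave and Li \cite{BCL}. The
operators $\vk.T$ do not distinguish a ghost from zero, so a formula valid on
all groups has to involve other localizations.

Thus in Theorem \ref{th:exact} the equivalence of (1), (2), (3) was known for
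countable discrete groups, and (3)$\Rightarrow$(1) is essentially contained
in \cite{BCL,OS}. In Theorem \ref{th:graph} the implication
(1)$\Rightarrow$(2) is from \cite{SW}, and a graph on which (2) fails was
constructed in \cite{BDE}; see also \cite{BE}. To our knowledge, Theorems
\ref{th:main} and \ref{th:obs}, the characterizations (4) and (5) of
exactness, and the implication (3)$\Rightarrow$(1) of Theorem \ref{th:graph}
are new. Our way of removing the closure on exact groups also differs from
that of \cite{LiS,SW}: we deduce it from Theorem \ref{th:main} by the
argument of Pastur \cite{Pas} for the almost sure constancy of the spectrum.

Several other ideas are borrowed. Ergodic measures were used as generalized
orbits by Mackey \cite{Mac}. Approximate eigenvectors become eigenvectors in
an ultrapower \cite{Ber}; the point of Theorem \ref{th:main} is that one may
use instead scalar functions on $\delta X$ and the explicit action
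\eqref{eq:koop}. Lemma \ref{lm:net} relies on the convexity argument of Day
\cite{Day}. Lemma \ref{lm:vec} uses the random half-spaces familiar from
Grothendieck's inequality, and is close in spirit to Ozawa's probabilistic
proof \cite{Oz} of the theorem of \v Spakula and Zhang \cite{SZ} on
quasi-locality and Property A. The operators of Subsection \ref{ss:nonex} are
modelled on the sparse potentials of Klaus, for which see
\cite[Section 6]{GI}.

\PAR
{\bf Plan of the paper.} Section \ref{s:p} fixes the framework. In Section
\ref{s:est} we show that an operator from $\rc(X)$ acts almost as a
multiplication operator on vectors on which the translations act almost as
multiplications by given positive functions. In Section \ref{s:loc} we use
this to define $\mu.T$ and to prove Theorem \ref{th:main}. Theorems
\ref{th:exact} and \ref{th:graph} are proved in Section \ref{s:app}. The
Appendix contains the construction of a weight function.

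\section{Preliminaries}\label{s:p}

This section collects the notation and some elementary facts.

\PAR\label{ss:frame}
Let $G$ be a $\sigma$-compact locally compact group with left Haar measure
$\mathrm dg$. We write $|K|$ for the measure of $K$ and $\Delta_G$ for the
modular function, so that $|Kg|=\Delta_G(g)|K|$. Let $X$ be a non-compact
$G$-space which is a topological sum of homogeneous spaces of $G$, i.e.\ of
quotients by closed subgroups. Each orbit carries a quasi-invariant Radon
measure with continuous positive Radon--Nikodym derivatives
\cite[Section 2.6]{Fol}, and $\mathrm dx$ is the sum of these measures.
``Measurable'' means Borel on each orbit.

In the \emph{group case}, $X$ is a locally compact group, $G$ is an open
$\sigma$-compact subgroup acting by left translations, and $\mathrm dx$ is
the Haar measure. A discrete metric space of bounded geometry is another
example. Indeed, for each integer $r$ the pairs of points at distance $\le r$
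form a graph of bounded degree, which is a finite union of matchings, and one
takes for $G$ the countable group generated by the corresponding involutions.

The group acts on functions by $(g.\vf)(x)=\vf(g^{-1}x)$ and on measures by
taking images, $\nu\mapsto g\nu$. Elements of $L^1(X)$ and $L^1(G)$ are
regarded as measures, and $\|\nu\|$ is the total variation norm. On $L^2(X)$
we have the strongly continuous unitary representation
$U_gu=j_g^{1/2}\,g.u$, where $j_g$ is the density of the image of
$\mathrm dx$. Thus $|U_gu|^2=g(|u|^2)$ and $U_g\vf U_g^*=g.\vf$, hence
\begin{equation}\label{eq:comm}
\|[U_g,\vf]u\|^2=\int_X|\vf(gx)-\vf(x)|^2|u(x)|^2\dd x.
\end{equation}
For $a\in L^1(G)$ we denote by $U(a)$, $a*\vf$ and $a*\nu$ the integrals of
$U_g$, $g.\vf$ and $g\nu$ with respect to $a(g)\dd g$. Let $\cp$ be the set
of $a\in\cc_{\rm c}(G)$ with $a\ge0$ and $\int a=1$. We often pass from $L^1$
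to $L^2$ by means of the inequality $|\sqrt s-\sqrt t|^2\le|s-t|$.

\PAR\label{ss:alg}
Let $\cc=\cc(X)$ be the $C^*$-algebra of $\vf\in L^\infty(X)$ such that
$\|g.\vf-\vf\|_\infty\to0$ as $g\to e$, and $\cc_+$ its positive cone. It
contains $\cc_0(X)$ and all $a*\vf$ with $a\in\cp$, $\vf\in L^\infty(X)$. Its
elements are uniform limits of such convolutions, so they are continuous
functions. As before $\beta X$ is the spectrum of $\cc$ and
$\delta X=\beta X\setminus X$. These are compact spaces on which $G$ acts
continuously.

Let $\rc=\rc(X,G)$ be the set of bounded operators satisfying \eqref{eq:a}
and \eqref{eq:b}, with $g\in G$ and $K\subset G$. In \eqref{eq:b} we may take
$K$ open and relatively compact, and then $KB$ is open. One checks at once
that $\rc$ is a $C^*$-algebra and a $\cc$-bimodule, so $\rM=\cc+\rc$ is a
unital $C^*$-algebra. For $T\in\rM$ the map $g\mapsto U_gTU_g^*$ is norm
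continuous. The closed linear span of the $\vf U(a)$ with $\vf\in\cc$ and
$a\in L^1(G)$ is a $C^*$-subalgebra $\re=\re(X,G)$ of $\rc$. By a partition
of unity, it contains $\int_K\vf_gU_g\dd g$ whenever $K$ is compact and
$g\mapsto\vf_g\in\cc$ is norm continuous. If $X$ is a group, the algebras
$\rc(X)$ and $\re(X)$ of Section \ref{s:1} are the unions of the $\rc(X,G)$
and of the $\re(X,G)$ over all open $\sigma$-compact subgroups $G$.

If $\theta\in\cc_{\rm c}(X)$ and $a\in\cc_{\rm c}(G)$, then $\theta U(a)$ has
a continuous kernel with compact support. By \eqref{eq:a}, each $T\in\rc$ is
a norm limit of operators $U(a)T$. Therefore \emph{$\ind_LT$ and $T\ind_L$
are compact if $T\in\rc$ and $L\subset X$ is compact}.

\PAR
A Radon probability measure $\mu$ on $\delta X$ is \emph{quasi-invariant} if
each $g\mu$ is equivalent to $\mu$. It is \emph{ergodic} if, in addition,
each Borel set which differs from each of its translates by a null set has
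measure $0$ or $1$. We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$ and
define $r_g$ and $U_g^\mu$ by \eqref{eq:koop}. The restrictions to
$\delta X$ of the functions from $\cc$ are dense in $L^2(\mu)$.

\begin{lemma}\label{lm:qi}
If $\mu$ is quasi-invariant, then $g\mapsto g\mu$ is norm continuous, $U^\mu$
is strongly continuous, and $a*\mu$ is equivalent to $\mu$ for all $a\in\cp$.
\end{lemma}
\proof
If a compact set is null for $a*\mu$, it is null for some $g\mu$, hence for
$\mu$. So $\mu\ll a*\mu$. The measures $\nu$ such that $g\mapsto g\nu$ is
norm continuous form a closed subspace which contains $a*\mu$ and is stable
under multiplication by $\cc$. Thus it contains $\mu$. Then $a*\mu$ is a
norm convergent integral, so $a*\mu\ll\mu$. Finally,
$\|r_g-r_h\|_\mu^2\le\|g\mu-h\mu\|$, so $U_g^\mu\vf=r_g\,g.\vf$ depends
continuously on $g$ if $\vf\in\cc$.
\qed

\section{Estimates for the operators from $\rc$}\label{s:est}

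The goal of this section is Proposition \ref{pr:key}. For $T\in\re$ it is
easy, since one may replace $U_g$ by $\rho_g$ in an approximation of $T$. The
difficulty is that a quasi-local operator need not belong to $\re$.

\PAR
We first bound the commutators of $T$ with functions by those of the $U_g$.

\begin{lemma}\label{lm:cut}
Let $T\in\rc$ and $\ve>0$. There are a compact $K\subset G$ and a number $C$
such that, for all measurable $A\subset X$ and all $u\in L^2(X)$,
\[
\|[T,\ind_A]u\|^2\le\ve\|u\|^2+C\int_K\|[U_g,\ind_A]u\|^2\dd g.
\]
\end{lemma}
\proof
Assume $\|T\|\le1$ and let $\eta>0$. Choose a compact symmetric neighborhood
$W$ of $e$ such that $\|(U_g-1)T\|\le\eta$ on $W$, and set
$P=|W|^{-1}U(\ind_W)$. Then $\|T-PT\|\le\eta$. Choose a nonempty open
relatively compact $L\subset G$ such that \eqref{eq:b} holds with $\eta,L$ in
place of $\ve,K$. Let $K$ be the closure of $W^2L$, let
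$\tau=\eta^2|W|\inf_{WL}\Delta_G$, and set
\[
d(x)=\int_K|\ind_A(gx)-\ind_A(x)|\dd g,\qquad
B=\{x\in A\mid d(x)\le\tau\},\qquad D=LB\setminus A.
\]
For $x\in X$ let $W_x=\{g\in W\mid gx\in D\}$. If $W_x\ne\emptyset$, then
$x=kb$ with $k\in WL$ and $b\in B$, and
$W_xk\subset\{h\in K\mid hb\notin A\}$. Hence
$\Delta_G(k)|W_x|\le d(b)\le\tau$. So $|W_x|\le\eta^2|W|$ for all $x$, and
\[
\|\ind_DPv\|^2\le\frac1{|W|}\int_W\|\ind_DU_gv\|^2\dd g
=\int_X\frac{|W_x|}{|W|}\,|v(x)|^2\dd x\le\eta^2\|v\|^2.
\]
Thus $\|\ind_DT\|\le2\eta$. Since $A^{\rm c}\setminus D$ does not meet $LB$,
we get $\|\ind_{A^{\rm c}}T\ind_B\|\le3\eta$ and
\[
\|\ind_{A^{\rm c}}T\ind_Au\|\le3\eta\|u\|+\|\ind_{\{d>\tau\}}u\|.
\]
The function $d$ is unchanged if $A$ and $A^{\rm c}$ are interchanged, so the
same bound holds for $\ind_AT\ind_{A^{\rm c}}u$. These two vectors are
orthogonal and their difference is $[T,\ind_A]u$. Therefore
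\[
\|[T,\ind_A]u\|^2\le36\eta^2\|u\|^2+4\tau^{-1}\int_Xd(x)|u(x)|^2\dd x.
\]
By \eqref{eq:comm}, the last integral is that from the statement.
\qed

If $E$ is a Hilbert space, we let $T$ and $U_g$ act on $L^2(X;E)$ as
$T\otimes1$ and $U_g\otimes1$. For a bounded function $f:X\to E$ and
$u\in L^2(X)$ we set $[T,f]u=T(fu)-fTu$. Formula \eqref{eq:comm} remains true
for such $f$.

\begin{lemma}\label{lm:vec}
Let $T\in\rc$ and $\ve>0$. There are a compact $K\subset G$ and a number $C$
with the following property. If $E$ is a Hilbert space and $f:X\to E$ is
measurable, has separable range on each orbit and satisfies $|f(x)|=1$, then
for all $u\in L^2(X)$
\[
\|[T,f]u\|^2\le\ve\|u\|^2+C\int_K\|[U_g,f]u\|^2\dd g.
\]
\end{lemma}
\proof
The vector $u$ lives on countably many orbits, and $T$ commutes with the
characteristic function of any union of orbits. So we may assume $E$
separable and then, by dominated convergence, finite dimensional. Separating
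real and imaginary parts costs a factor $2$. Thus let $f=(f_1,\dots,f_n)$
take its values in the unit sphere of $\mathbb R^n$.

Let $\gamma$ be a standard Gaussian vector in $\mathbb R^n$ and
$A=\{x\mid\langle f(x),\gamma\rangle>0\}$. If $\alpha$ is the angle between
$f(x)$ and $f(y)$, rotation invariance gives
\[
\mathbb E\big(\gamma\ind_A(x)\big)=\frac{f(x)}{\sqrt{2\pi}},\qquad
\mathbb E|\ind_A(x)-\ind_A(y)|=\frac\alpha\pi\le\frac12|f(x)-f(y)|.
\]
So $[T,f_k]u=\sqrt{2\pi}\,\mathbb E(\gamma_k[T,\ind_A]u)$, and the $\gamma_k$
are orthonormal. Take $K,C$ from Lemma \ref{lm:cut} with $\eta$ in place of
$\ve$. By Bessel's inequality and \eqref{eq:comm},
\begin{align*}
\|[T,f]u\|^2&\le2\pi\,\mathbb E\|[T,\ind_A]u\|^2\\
&\le2\pi\eta\|u\|^2+\pi C\int_K\int_X|f(gx)-f(x)|\,|u(x)|^2\dd x\dd g.
\end{align*}
Now take $\eta=\ve/(4\pi)$ and use $t\le s+t^2/s$, with $s>0$ such that
$\pi C|K|s\le\ve/2$. The constants do not depend on $n$.
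\qed

\PAR
In the next statement it is important that $K$ and $C$ do not depend on
$\rho$, and that $\chi$ does not depend on $u$.

\begin{proposition}\label{pr:key}
Let $T\in\rM$ and $\ve>0$. There are a compact $K\subset G$ and a number $C$
with the following property. For each norm continuous map
$K\ni g\mapsto\rho_g\in\cc_+$ there is $\chi\in\cc$ such that, for all
$u\in L^2(X)$,
\begin{equation}\label{eq:key}
\|(T-\chi)u\|^2\le\ve\|u\|^2+C\int_K\|(U_g-\rho_g)u\|^2\dd g.
\end{equation}
\end{proposition}
\proof
We may assume $T\in\rc$ and $\|T\|\le1$. Choose $K,C$ such that the
conclusions of Lemmas \ref{lm:cut} and \ref{lm:vec} both hold. We shall prove
\eqref{eq:key} with $9\ve$ and $16C$. Set
\[
N=\int_K(U_g-\rho_g)^*(U_g-\rho_g)\dd g\in\rM,\qquad
c=1+\sup_{g\in K}\|\rho_g\|,
\]
and fix $M>0$ such that $(2+4C|K|c^2)M^{-2}\le\ve$. Let $\mathcal B$ be the
closed ball of radius $M$ in $L^\infty(X)$.

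We first show that \emph{for each $n$ and each unit vector
$v\in L^2(X;\mathbb C^n)$ there is $\vf\in\mathcal B$ with}
\begin{equation}\label{eq:one}
\|(T-\vf)v\|^2\le8\ve+16C\langle v,Nv\rangle.
\end{equation}
Write $v=fu$ with $u=|v|$ and $|f|=1$. Since $U_gu=|U_gv|$ and
$\rho_gu=|\rho_gv|$, we have $|(U_g-\rho_g)u|\le|(U_g-\rho_g)v|$ pointwise.
From $[U_g,f]u=(U_g-\rho_g)v-f(U_g-\rho_g)u$ and Lemma \ref{lm:vec} we get
\begin{equation}\label{eq:two}
\|Tv-fTu\|^2\le\ve+4C\langle v,Nv\rangle.
\end{equation}
Let $A=\{x\mid|(Tu)(x)|>Mu(x)\}$. Then $\|\ind_Au\|\le1/M$, hence
$\|[U_g,\ind_A]u\|\le c/M+\|(U_g-\rho_g)u\|$. Lemma \ref{lm:cut} and the
choice of $M$ give
\begin{equation}\label{eq:three}
\|\ind_ATu\|^2\le2M^{-2}+2\|[T,\ind_A]u\|^2\le3\ve+4C\langle v,Nv\rangle.
\end{equation}
By the definition of $A$ there is $\vf\in\mathcal B$ with
$\vf u=\ind_{A^{\rm c}}Tu$. Then $(T-\vf)v=(Tv-fTu)+f\ind_ATu$, so
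\eqref{eq:one} follows from \eqref{eq:two} and \eqref{eq:three}.

Next we make $\vf$ independent of the vector. For each unit vector
$u\in L^2(X)$, the function
\[
F_u(\vf)=\|(T-\vf)u\|^2-8\ve-16C\langle u,Nu\rangle
\]
is convex and weak$^*$ lower semicontinuous on the compact convex set
$\mathcal B$. Every convex combination $\sum t_kF_{u_k}$ takes a value
$\le0$, by \eqref{eq:one} with $v=(\sqrt{t_k}\,u_k)_k$. The minimax theorem
\cite{Fan} says that $\min_\vf\sup_FF(\vf)=\sup_F\min_\vf F(\vf)$ when $F$
runs over a convex family of such functions. So there is $\vf\in\mathcal B$
with $F_u(\vf)\le0$ for all $u$, that is,
\[
(T-\vf)^*(T-\vf)\le8\ve+16CN.
\]

Finally we regularize $\vf$. Conjugate the last inequality by $U_h$. Since
$U_hTU_h^*\to T$ and $U_hNU_h^*\to N$ in norm as $h\to e$, there is a
neighborhood of $e$ on which $F_u(h.\vf)\le\ve$ for all unit vectors $u$. If
$a\in\cp$ has support in this neighborhood, then $\chi=a*\vf$ belongs to
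$\cc$, and $F_u(\chi)\le\ve$ by convexity.
\qed

\section{Localizations at infinity}\label{s:loc}

Here we define the two kinds of localizations and prove Theorem
\ref{th:weyl}, from which Theorem \ref{th:main} follows.

\PAR
Let $\mu$ be a quasi-invariant probability measure on $\delta X$.

\begin{definition}
A net of unit vectors $\zeta_i\ge0$ in $L^2(X)$ \emph{approximates} $\mu$ if
for each $\vf\in\cc$
\begin{equation}\label{eq:net}
\lim_i\langle\zeta_i,\vf U_g\zeta_i\rangle=\int_{\delta X}\vf\,r_g\dd\mu,
\end{equation}
uniformly for $g$ in compact subsets of $G$.
\end{definition}
Taking $g=e$ we see that $\|\vf\zeta_i\|\to\|\vf\|_\mu$. This limit is zero
if $\vf\in\cc_0(X)$, so $\zeta_i\to0$ weakly.

\begin{lemma}\label{lm:net}
Each quasi-invariant $\mu$ has an approximating net.
\end{lemma}
\proof
Fix $\ve>0$, a compact $K\subset G$ and a finite set $\mathcal F$ of real
functions in the unit ball of $\cc$. It suffices to find a unit vector
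$\zeta\ge0$ such that $\langle\zeta,\vf U_g\zeta\rangle$ is within
$6\ve+\ve^2$ of $\int\vf r_g\dd\mu$ for $g\in K$ and $\vf\in\mathcal F$.

By Lemma \ref{lm:qi} there is $a\in\cp$ such that $\mu'=a*\mu$ satisfies
$\|\mu'-\mu\|\le\ve^2$. Write $\mu'=q^2\mu$ with $q>0$. Then
$\|q-1\|_\mu\le\ve$, so $\int\vf r_g\dd\mu$ is within $2\ve$ of
$\langle q,\vf U_g^\mu q\rangle$. Let $\mathcal D$ be the convex set of all
$a*\nu_0$, where $\nu_0\in L^1(X)$ is a probability density. Such densities
are weak$^*$ dense in the set of states of $\cc$, so $\mu'$ is in the
weak$^*$ closure of $\mathcal D$. Moreover,
\begin{equation}\label{eq:equi}
\|g\nu-h\nu\|\le\|ga-ha\|\qquad\text{for }\nu\in\mathcal D\cup\{\mu'\}.
\end{equation}
Choose $g_1,\dots,g_m$ such that each $g\in K$ satisfies
$\|ga-g_ka\|\le\ve^2$ for some $k$. At the cost of a further error $2\ve$, we
need only consider $g=g_k$. Choose $\rho_k\in\cc_+$ such that
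$\sum_k\|g_k\mu'-\rho_k^2\mu'\|<\ve^2/2$. We claim that some
$\nu\in\mathcal D$ satisfies
\begin{equation}\label{eq:day}
\sum_k\|g_k\nu-\rho_k^2\nu\|+
\sum_k\sum_{\vf\in\mathcal F}|(\nu-\mu')(\vf\rho_k)|<\ve^2.
\end{equation}
If not, the Hahn--Banach theorem gives real functions $\psi_k$ in the unit
ball of $L^\infty(X)$ and a real $\psi\in\cc$ such that
\[
\sum_k(g_k\nu-\rho_k^2\nu)(\psi_k)+(\nu-\mu')(\psi)\ge\ve^2
\qquad\text{for all }\nu\in\mathcal D.
\]
By \eqref{eq:equi}, the measures $\sigma=g_k\nu-\rho_k^2\nu$ satisfy
$\|h\sigma-\sigma\|\to0$ as $h\to e$, uniformly in $\nu\in\mathcal D$. So if
$b\in\cp$ has support close to $e$, the inequality holds with $b*\psi_k$ in
place of $\psi_k$ and $\ve^2/2$ in place of $\ve^2$. Since $b*\psi_k\in\cc$,
we may then let $\nu\to\mu'$, and this contradicts the choice of the
$\rho_k$.

Let $\zeta=\sqrt\nu$ with $\nu$ as in \eqref{eq:day}. Then
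$\|(U_{g_k}-\rho_k)\zeta\|\le\ve$ and
$\|(U^\mu_{g_k}-\rho_k)q\|_\mu\le\ve$. Hence
$\langle\zeta,\vf U_{g_k}\zeta\rangle$ and
$\langle q,\vf U^\mu_{g_k}q\rangle$ differ by at most $2\ve+\ve^2$.
\qed

\begin{proposition}\label{pr:loc}
For each $T\in\rM$ there is a unique bounded operator $\mu.T$ on $L^2(\mu)$
such that
\begin{equation}\label{eq:def}
\langle\psi,(\mu.T)\vf\rangle=\lim_i\langle\psi\zeta_i,T\vf\zeta_i\rangle
\end{equation}
for all $\vf,\psi\in\cc$ and all nets $(\zeta_i)$ which approximate $\mu$.
The map $T\mapsto\mu.T$ is a unital $*$-representation of $\rM$ which
satisfies \eqref{eq:muT} and vanishes on the compact operators of $\rM$. In
particular,
\begin{equation}\label{eq:easy}
\sigma(\mu.T)\subset\se(T),\qquad\|\mu.T\|\le\|T\|_{\rm ess}.
\end{equation}
\end{proposition}
\proof
Let $\ve>0$ and take $K,C$ from Proposition \ref{pr:key}. Let
$\rho:K\to\cc_+$ be continuous. Its range is compact, so by expanding the
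square and using \eqref{eq:net} we get
$\|(U_g-\rho_g)\zeta_i\|^2\to\|r_g-\rho_g\|_\mu^2$ uniformly on $K$. Hence
the function $\chi$ associated to $\rho$ satisfies
\begin{equation}\label{eq:chi}
\limsup_i\|(T-\chi)\zeta_i\|^2\le\ve+C\int_K\|r_g-\rho_g\|_\mu^2\dd g.
\end{equation}
Since $r_g\ge0$ is a continuous function of $g$ with values in $L^2(\mu)$, a
partition of unity gives $\rho$ such that the right hand side is at most
$2\ve$. But $\langle\zeta_i,\chi\zeta_i\rangle\to\mu(\chi)$, and $\chi$ does
not depend on the net. As $\ve$ is arbitrary, the limit
$\omega_\mu(T)=\lim_i\langle\zeta_i,T\zeta_i\rangle$ exists and does not
depend on the net.

Clearly $\omega_\mu$ is a state of $\rM$ which is equal to $\mu$ on $\cc$.
Let $\pi$ be its GNS representation and $\xi$ the cyclic vector. By
\eqref{eq:chi}, $\pi(\cc)\xi$ is dense. So $\pi(\vf)\xi\mapsto\vf$ identifies
the space of $\pi$ with $L^2(\mu)$, and $\mu.T=\pi(T)$ satisfies
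\eqref{eq:def}. Functions from $\cc$ act by multiplication, and for
$a\in\cc_{\rm c}(G)$
\[
\langle\psi\zeta_i,U(a)\vf\zeta_i\rangle
=\int a(g)\langle\zeta_i,\bar\psi\,(g.\vf)\,U_g\zeta_i\rangle\dd g
\longrightarrow\int a(g)\langle\psi,U_g^\mu\vf\rangle\dd g,
\]
which gives \eqref{eq:muT}. If $T$ is compact then $\mu.T=0$, because
$\zeta_i\to0$ weakly. Thus $\pi$ factors through a unital $C^*$-subalgebra of
the Calkin algebra, and \eqref{eq:easy} follows.
\qed

By a \emph{cocycle} we mean a norm continuous map $\rho:G\to\cc_+$ with
$\rho_e=1$ and $\rho_{hg}=\rho_h\cdot h.\rho_g$. Its values are invertible in
$\cc$. Let $M_\rho$ be the set of Radon probability measures on $\delta X$
such that $g\mu=\rho_g^2\mu$ for all $g$. This is a weak$^*$ compact convex
set of quasi-invariant measures.

\begin{lemma}\label{lm:conf}
The extreme points of $M_\rho$ are ergodic. If $T\in\rM$ and $\vf\in\cc$, the
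function $\mu\mapsto\|(\mu.T)\vf\|_\mu^2$ is continuous and affine on
$M_\rho$.
\end{lemma}
\proof
If $\mu\in M_\rho$ and $A$ is invariant up to null sets with $0<\mu(A)<1$,
the normalized restrictions of $\mu$ to $A$ and to $A^{\rm c}$ belong to
$M_\rho$, so $\mu$ is not extreme. Next,
$\|(\mu.T)\vf\|_\mu^2=\omega_\mu(S)$ with $S=\bar\vf T^*T\vf$. We have
$r_g=\rho_g$ for every $\mu\in M_\rho$. So \eqref{eq:chi} gives, for each
$\ve>0$, a single $\chi\in\cc$ with
$|\omega_\mu(S)-\mu(\chi)|\le\sqrt\ve$ on all of $M_\rho$. Thus
$\mu\mapsto\omega_\mu(S)$ is a uniform limit of continuous affine functions.
\qed

\PAR
In this subsection we are in the group case. The right translations
$(R_xu)(y)=\Delta_X(x)^{1/2}u(yx)$ form a unitary representation of $X$ which
commutes with the $U_g$, and $R_x^*\ind_AR_x=\ind_{Ax}$. If $T$ is any
bounded operator, the functions $x\mapsto\langle u,R_xTR_x^*v\rangle$ belong
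to $\cc$. Hence $x\mapsto R_xTR_x^*$ extends to a weakly continuous map
$\vk\mapsto\vk.T$ on $\beta X$. We have $(g\vk).T=R_g(\vk.T)R_g^*$, and
$\vk.\vf$ is the function $y\mapsto\vf(y\vk)$ if $\vf\in\cc$.

\begin{lemma}\label{lm:pt}
If $T\in\rc$ and $\vk\in\delta X$, then $\vk.T\in\rc$ and
$\lim_{x\to\vk}\|(R_xTR_x^*-\vk.T)\ind_L\|=0$ for each compact $L\subset X$.
The map $T\mapsto\vk.T$ is a unital $*$-homomorphism on $\rc+\mathbb C$, and
$\sigma(\vk.T)\subset\se(T)$.
\end{lemma}
\proof
The operators $R_xTR_x^*$ satisfy \eqref{eq:a} and \eqref{eq:b} uniformly in
$x$, hence so do their weak limits. Let $D_x=R_xTR_x^*-\vk.T$. Given $\ve>0$,
there are therefore $a\in\cp$ and a compact $L'$ such that $D_x\ind_L$ is
within $\ve$ of $\ind_{L'}U(a)D_xU(a)^*\ind_L$ for all $x$. The last operator
tends to zero in norm, because $D_x\to0$ weakly and the factors on both sides
of $D_x$ are compact. The same applies to $T^*$, so the convergence is
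$*$-strong and the limit is multiplicative. Compact operators are sent to
zero, since $R_x^*\to0$ weakly as $x\to\infty$. This gives the last
assertion.
\qed

From now on $w$ is the weight on $G$ given by Lemma \ref{lm:w}. It is a
continuous strictly positive probability density such that
\begin{equation}\label{eq:w}
\mathrm e^{-\ell(g)}w\le gw\le\mathrm e^{\ell(g)}w,
\end{equation}
where $\ell$ is bounded on compact sets and $\ell(g)\to0$ as $g\to e$.

\begin{lemma}\label{lm:orb}
Let $\vk\in\delta X$ and let $\mu$ be the image of $w(g)\dd g$ under
$g\mapsto g\vk$. Then $\mu$ is ergodic and, for $T\in\rc$, the operator
$\mu.T$ is unitarily equivalent to the restriction of $\vk.T$ to the reducing
subspace $L^2(G)$.
\end{lemma}
\proof
By a theorem of Veech \cite{Vee}, a locally compact group $X$ acts freely on
$\beta X$. So $g\mapsto g\vk$ is a homeomorphism on each compact set and
identifies $(G,w\dd g)$ with $(\delta X,\mu)$. Hence $\mu$ is quasi-invariant
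and ergodic, and $\vf\mapsto(\vk.\vf)\sqrt w$ extends to a unitary map
$L^2(\mu)\to L^2(G)$. Extend $w$ by zero to $X$ and set
$\zeta_x=R_x^*\sqrt w$. If $\vf\in\cc$, then $\vf(yx)\to\vf(y\vk)$ locally
uniformly in $y$ as $x\to\vk$. It follows that $(\zeta_x)_{x\to\vk}$
approximates $\mu$, and that the limit \eqref{eq:def} is
$\langle(\vk.\psi)\sqrt w,(\vk.T)(\vk.\vf)\sqrt w\rangle$.
\qed

\PAR
We return to the general framework. A \emph{singular sequence} for an
operator $S$ is a sequence of unit vectors $u_n$ such that $u_n\to0$ weakly
and $\|Su_n\|\to0$.

\begin{theorem}\label{th:weyl}
Let $T\in\rc$ and $\lambda\ne0$. Then $T-\lambda$ has a singular sequence if
and only if $\lambda$ is an eigenvalue of $\mu.T$ for some ergodic measure
$\mu$ on $\delta X$. In this case one can choose $\mu\in M_\rho$ for some
cocycle $\rho$.
\end{theorem}
\proof
If $\lambda$ is an eigenvalue of $\mu.T$, then
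$0\in\se((T-\lambda)^*(T-\lambda))$ by \eqref{eq:easy}, and Weyl's criterion
gives a singular sequence. Conversely, let $(u_n)$ be a singular sequence.
Since $\lambda\neq0$, we may replace $u_n$ by $Tu_n/\|Tu_n\|$ for large $n$.
Then
\begin{equation}\label{eq:un}
\lim_{g\to e}\sup_n\|(U_g-1)u_n\|=0,\qquad
\lim_{n\to\infty}\|\ind_Lu_n\|=0\quad\text{for compact }L.
\end{equation}

\smallskip\noindent\emph{Step 1: a partition of unity.}
Let $\nu_n=w*|u_n|^2$ and $\zeta_n=\sqrt{\nu_n}$. The $\nu_n$ are probability
densities, and \eqref{eq:w} gives
\begin{equation}\label{eq:harn}
\mathrm e^{-\ell(g)}\nu_n\le g\nu_n\le\mathrm e^{\ell(g)}\nu_n.
\end{equation}
By \eqref{eq:un} and dominated convergence, $\nu_n(L)\to0$ for compact $L$.
So, passing to a subsequence, we may assume that
$\int\min(\nu_m,\nu_n)\dd x\le8^{-n}$ for $m<n$. Set
\[
\nu=\sum_{n\ge1}2^{-n}\nu_n,\qquad\pi_n=2^{-n}\nu_n/\nu.
\]
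The zero sets of $\nu_n$ and $\nu$ are invariant up to null sets, by
\eqref{eq:harn}, and a quotient is taken to be zero where its denominator
vanishes. We have $\sum_n\pi_n=1$ where $\nu>0$, and
$\pi_m\nu_n\le2^n\min(\nu_m,\nu_n)$. Together with \eqref{eq:harn} this gives
\begin{equation}\label{eq:part}
\sum_n|g.\pi_n-\pi_n|\le\mathrm e^{2\ell(g)}-1,\qquad
\tau_n:=\int(1-\pi_n)\nu_n\dd x\le n4^{-n}.
\end{equation}

\smallskip\noindent\emph{Step 2: a cocycle and a measure.}
Let $\rho_g=(g\nu/\nu)^{1/2}$ where $\nu>0$, and $\rho_g=1$ elsewhere. Then
$|\log\rho_g|\le\ell(g)/2$ and $\rho_{hg}=\rho_h\cdot h.\rho_g$. So
$g\mapsto\rho_g\in L^\infty(X)$ is norm continuous, and
$h.\rho_g=\rho_{hg}/\rho_h$ shows that $\rho_g\in\cc$. Thus $\rho$ is a
cocycle. Where $\nu>0$ we have $\rho_g^2=\sum_m\pi_m\,g\nu_m/\nu_m$, hence
$|\rho_g^2-g\nu_n/\nu_n|\le\mathrm e^{\ell(g)}(1-\pi_n)$. Therefore
\[
\|(U_g-\rho_g)\zeta_n\|^2\le\|g\nu_n-\rho_g^2\nu_n\|
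\le\mathrm e^{\ell(g)}\tau_n.
\]
Choose a subnet along which the states $\nu_n$ of $\cc$ converge, say to
$\mu_0$. This is a probability measure on $\delta X$. The last estimate shows
that $\mu_0\in M_\rho$, and that the corresponding subnet of $(\zeta_n)$
approximates $\mu_0$.

\smallskip\noindent\emph{Step 3: approximate eigenfunctions.}
Let $0<\ve<1$. By \eqref{eq:un}, for each $k\ge1$ there is $a_k\in\cp$ with
$\sup_n\|U(a_k)u_n-u_n\|\le2^{-k}\ve$. For $b\in\cc_{\rm c}(G)$, the
Cauchy--Schwarz inequality gives the pointwise bound
\[
|U(b)u_n|\le\|b/w\|_\infty\int w(g)|U_gu_n|\dd g\le\|b/w\|_\infty\,\zeta_n.
\]
So the functions $\vf_{k,n}=U(a_k)u_n/\zeta_n$ are bounded by
$c_k=\|a_k/w\|_\infty$. Since $g.\vf_{k,n}=U(ga_k)u_n/U_g\zeta_n$, we also
have
\[
|g.\vf_{k,n}-\vf_{k,n}|\le
\mathrm e^{\ell(g)/2}\|(ga_k-a_k)/w\|_\infty+(\mathrm e^{\ell(g)/2}-1)c_k.
\]
The right hand side does not depend on $n$ and tends to zero as $g\to e$. By
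\eqref{eq:part}, the function $\vf_k=\sum_n\pi_n\vf_{k,n}$ belongs to $\cc$
and $\|(\vf_k-\vf_{k,n})\zeta_n\|^2\le4c_k^2\tau_n$. Thus
$\limsup_n\|\vf_k\zeta_n-u_n\|\le2^{-k}\ve$. By \eqref{eq:def},
$\|(\mu_0.S)\vf\|_{\mu_0}$ is the limit of $\|S\vf\zeta_n\|$ along our
subnet, for all $S\in\rM$ and $\vf\in\cc$. Hence
$\|\vf_1\|_{\mu_0}\ge1-\ve$ and
\begin{equation}\label{eq:phik}
\|\vf_{k+1}-\vf_k\|_{\mu_0}\le2^{1-k}\ve,\qquad
\|(\mu_0.T-\lambda)\vf_k\|_{\mu_0}\le2^{-k}\ve\|T-\lambda\|.
\end{equation}

\smallskip\noindent\emph{Step 4: an ergodic measure.}
Define $\Phi:M_\rho\to(-\infty,+\infty]$ by
\[
\Phi(\mu)=\sum_{k\ge1}2^k\Big(\|\vf_{k+1}-\vf_k\|_\mu^2+
\|(\mu.T-\lambda)\vf_k\|_\mu^2\Big)-\|\vf_1\|_\mu^2.
\]
By \eqref{eq:phik},
$\Phi(\mu_0)\le\ve^2(4+\|T-\lambda\|^2)-(1-\ve)^2$, which is negative if
$\ve$ was chosen small enough. By Lemma \ref{lm:conf}, $\Phi$ is affine and
lower semicontinuous. Its minimum is therefore attained on a nonempty closed
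face of $M_\rho$, which contains an extreme point $\mu$ of $M_\rho$ by the
Krein--Milman theorem. This measure is ergodic and $\Phi(\mu)<0$. Hence
\[
\Big(\sum_k\|\vf_{k+1}-\vf_k\|_\mu\Big)^2
\le\sum_k2^k\|\vf_{k+1}-\vf_k\|_\mu^2<\|\vf_1\|_\mu^2.
\]
So $\vf_k$ converges in $L^2(\mu)$ to a vector $f\ne0$. Since $\Phi(\mu)$ is
finite, $(\mu.T-\lambda)\vf_k\to0$, and thus $(\mu.T)f=\lambda f$.
\qed

\noindent{\bf Proof of Theorem \ref{th:main}:}
One inclusion and one inequality are given by \eqref{eq:easy}. Let
$\lambda\in\se(T)$, $\lambda\ne0$. Then $T-\lambda$ or $T^*-\bar\lambda$ has
a singular sequence, and both have one if $T$ is normal. By Theorem
\ref{th:weyl} there is an ergodic $\mu$ such that $\lambda$ is an eigenvalue
of $\mu.T$ or $\bar\lambda$ is an eigenvalue of $(\mu.T)^*$, respectively.

It remains to consider $\lambda=0$. If $G$ is discrete, then $1\in\rc$ and we
apply the preceding case to $T+1$. If we are in the group case and $G$ is not
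discrete, then $U_g$ is not norm continuous on $L^2(G)$, so an operator on
$L^2(G)$ which satisfies \eqref{eq:a} is not invertible. Thus
$0\in\sigma(\mu.T)$ for the measures of Lemma \ref{lm:orb}. Finally, the
formula for the norm follows from $\|T\|_{\rm ess}^2\in\se(T^*T)$.
\qed

Theorem \ref{th:obs} involves only the nonzero points of the spectrum of the
resolvent, so it holds for every space $X$ as in Subsection \ref{ss:frame}.

\section{Applications}\label{s:app}

We now prove Theorems \ref{th:exact} and \ref{th:graph}. A locally compact
group $X$ is \emph{exact} if the reduced crossed product by $X$ preserves
short exact sequences. We use this notion only through the following two
facts.

\begin{itemize}
\item[(E1)] If $X$ is exact, it acts amenably on $\beta X$
\cite[Proposition 2.5]{OS}. By \cite[Proposition 2.5]{AD} this means that,
for each compact $K\subset X$ and each $\eta>0$, there is a norm continuous
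map $\xi$ from $\beta X$ to the unit sphere of $L^2(X)$ such that all
$\xi(\vk)$ are supported in one compact set and
$\|\xi(g\vk)-U_g\xi(\vk)\|\le\eta$ for $g\in K$, $\vk\in\beta X$.
\item[(E2)] If $X$ is second countable and not exact, the kernel of
$\cc(X)\rtimes_{\rm r}X\to(\cc(X)/\cc_0(X))\rtimes_{\rm r}X$ is strictly
larger than $\cc_0(X)\rtimes_{\rm r}X$ \cite[Theorem A]{BCL}. An arbitrary
non-exact group has a compactly generated open subgroup $X_0$ with a compact
normal subgroup $N$ such that $X_0/N$ is second countable and not exact
\cite[proof of Proposition 2.5]{OS}.
\end{itemize}

\PAR\label{ss:exact}
{\bf Exact groups.} An operator $S$ on $L^2(X)$ has \emph{finite range} if
there is a compact $K$ such that $\ind_AS\ind_B=0$ whenever
$A\cap KB=\emptyset$.

\begin{lemma}\label{lm:fr}
For any locally compact group $X$, an operator belongs to $\re(X)$ if and
only if it satisfies \eqref{eq:a} and is a norm limit of operators of finite
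range.
\end{lemma}
\proof
The conditions are clearly necessary. For the converse, by \eqref{eq:a} it
suffices to show that $U(a)^*SU(a)\in\re(X)$ if $S$ has finite range and
$a\in\cc_{\rm c}(X)$ is real. We have
$(U(a)^*u)(x)=\langle a_x,u\rangle$ with $a_x=\Delta_X(x)^{-1/2}R_x^*a$, so
$U(a)^*SU(a)$ has the kernel $\langle a_x,Sa_y\rangle$. The substitution
$y=g^{-1}x$ gives
\[
U(a)^*SU(a)=\int\vf_gU_g\dd g,\qquad
\vf_g(x)=\Delta_X(g)^{-1/2}\langle a,R_xSR_x^*R_ga\rangle.
\]
The map $g\mapsto\vf_g\in\cc$ is norm continuous and has compact support.
\qed

For countable discrete groups the next result is due to \v Spakula and Zhang
\cite{SZ}.

\begin{proposition}\label{pr:ql}
If $X$ is exact then $\rc(X)=\re(X)$.
\end{proposition}
\proof
Let $T\in\rc(X)$ and $\ve>0$, and take $K,C$ from Lemma \ref{lm:vec}. Choose
$\xi$ as in (E1) with $C|K|\eta^2\le\ve$, and let $L$ be the compact set
which contains the supports. The function $f(x)=U_x^*\xi(x)$, with values in
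$E=L^2(X)$, satisfies $|f(gx)-f(x)|\le\eta$ for $g\in K$. So the isometry
$Ju=fu$ has the property $\|J^*(T\otimes1)J-T\|^2\le2\ve$. Since $f(x)$ is
supported in $x^{-1}L$, we have $f(x)\perp f(y)$ unless $x\in LL^{-1}y$. Thus
$J^*(T\otimes1)J$ has finite range, and Lemma \ref{lm:fr} applies.
\qed

\begin{proposition}\label{pr:pas}
Let $X$ be exact, $T\in\re(X,G)$, and let $\mu$ be ergodic under $G$. Then
$\sigma(\mu.T)\subset\sigma(\vk.T)$ for $\mu$-almost every $\vk$.
\end{proposition}
\proof
We first show that for $S\in\re(X,G)+\mathbb C$
\begin{equation}\label{eq:ae}
\|\mu.S\|\le\|\vk.S\|\qquad\text{for $\mu$-almost every }\vk.
\end{equation}
The function $\vk\mapsto\|\vk.S\|$ is lower semicontinuous and invariant,
hence constant almost everywhere. So it suffices to bound $\|\mu.S\|$ by its
essential supremum, and we may assume $S=c+\sum_k\vf_kU(a_k)$, a finite sum
with $a_k\in\cc_{\rm c}(G)$. On $L^2(\mu)\otimes L^2(X)$ consider
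\[
\widetilde S=c+\sum_k\int a_k(g)\,(\vf_kU_g^\mu)\otimes U_g\dd g.
\]
With $\xi$ as in (E1), the isometry $(Jf)(\vk)=f(\vk)\xi(\vk)$ commutes with
the $\vf_k$, and $\|(U_g^\mu\otimes U_g)J-JU_g^\mu\|\le\eta$ for
$g\in K\cap G$. Since $K$ and $\eta$ are arbitrary,
$\|\mu.S\|\le\|\widetilde S\|$.

The representation of $G$ on $L^2(X)$ is a multiple of that on $L^2(G)$, so
we may replace $L^2(X)$ by $L^2(G)$ without changing $\|\widetilde S\|$. On
$L^2(G;L^2(\mu))$, the unitary operator $v(y)\mapsto(U_y^\mu)^*v(y)$
transforms $U_g^\mu\otimes U_g$ into $1\otimes U_g$, and $\vf_k\otimes1$ into
multiplication by $\vf_k(y\vk)$. So it transforms $\widetilde S$ into the
operator $v(\vk)\mapsto(\vk.S)v(\vk)$ on $L^2(\mu;L^2(G))$. This proves
\eqref{eq:ae}.

Now let $\lambda\in\sigma(\mu.T)$. For one of the operators
$B=(T-\lambda)^*(T-\lambda)$ or $B=(T-\lambda)(T-\lambda)^*$ we have
$0\in\sigma(\mu.B)$. If $S=\|B\|-B$, this means $\|\mu.S\|=\|B\|$. By
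\eqref{eq:ae} we get $0\in\sigma(\vk.B)$, hence $\lambda\in\sigma(\vk.T)$,
for almost every $\vk$. It remains to let $\lambda$ run over a countable
dense subset of $\sigma(\mu.T)$.
\qed

These two propositions, Theorem \ref{th:main} and Lemma \ref{lm:pt} prove the
implication (1)$\Rightarrow$(2) of Theorem \ref{th:exact}. Clearly (2)
implies (3), (4) and (5).

\PAR\label{ss:nonex}
{\bf Non-exact groups.} Assume that $X$ is not exact and let $X_0,N$ be as in
(E2). By Lemma \ref{lm:pt}, an operator $S\in\rc(X)$ satisfies $\vk.S=0$ for
all $\vk\in\delta X$ if and only if
\begin{equation}\label{eq:ghost}
\lim_{x\to\infty}\|S\ind_{Lx}\|=0\qquad\text{for each compact }L.
\end{equation}

\begin{lemma}\label{lm:ghost}
There is $S\in\re(X)$ which satisfies \eqref{eq:ghost} and is such that
$0\le S\le\ind_{X_0}$ and $\|S\|_{\rm ess}=1$.
\end{lemma}
\proof
Let $Y=X_0/N$. The maps $T\mapsto\vk.T$ with $\vk\in\delta Y$ are the regular
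representations of $\re(Y)=\cc(Y)\rtimes_{\rm r}Y$ induced from the points of
$\delta Y$. So their common kernel is the kernel from (E2), while
$\cc_0(Y)\rtimes_{\rm r}Y$ is the algebra of compact operators. Hence some
non-compact $S_0\in\re(Y)$ satisfies \eqref{eq:ghost} on $Y$. Embed
$L^2(Y)\subset L^2(X_0)\subset L^2(X)$ and extend $S_0$ by zero. Since $N$ is
compact and $X_0$ is open, this extension preserves \eqref{eq:a},
\eqref{eq:ghost} and the finite range property. So $S_0\in\re(X)$ by Lemma
\ref{lm:fr}. Now take $S=\min(1,S_0^*S_0/\|S_0\|_{\rm ess}^2)$, in the sense
of the functional calculus.
\qed

We have $1\in\se(S)$ and $\Sigma(S)=\{0\}$, so (3) fails. To disprove (4) and
(5) we cut $S$ into blocks and rearrange them.

Fix a compact symmetric neighborhood $W\subset X_0$ of $e$ and a continuous
probability density $b$ with support in $W$. For compact $L$ we have
$\|\ind_{L^{\rm c}}S\ind_{L^{\rm c}}\|=1$. So we may choose inductively
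compact sets $F_n\subset X_0$ such that $\|\ind_{F_n}S\ind_{F_n}\|\ge1/2$ and
the sets $W^3F_n$ are pairwise disjoint. The function
$\theta_n=b*\ind_{WF_n}$ is equal to $1$ on $F_n$ and to $0$ outside
$W^2F_n$. Set
\[
S_n=\theta_nS\theta_n/\|\theta_nS\theta_n\|.
\]
Then $0\le S_n\le1$, $\|S_n\|=1$ and
$\|(U_g-1)S_n\|\le2\|gb-b\|+2\|(U_g-1)S\|$.

Consider a sum $\sum_jc_jR_{y_j}^*S_{n_j}R_{y_j}$ with $|c_j|\le1$ and with
pairwise disjoint sets $W^3F_{n_j}y_j$. It is a normal operator, and it
satisfies \eqref{eq:a} by the last estimate. If $S$ is replaced in all the
terms by an operator $S'$ of finite range, the normalizing constants being
kept, the sum has finite range and changes by at most $2\|S-S'\|$. By Lemma
\ref{lm:fr}, \emph{every such sum belongs to $\re(X)$}.

In particular, let $\mathbb D$ be the closed unit disk and let
$S_c=\sum_nc_nS_n$ for $c\in\mathbb D^{\mathbb N}$. The map $c\mapsto S_c$ is
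strongly continuous for the product topology, and
\begin{equation}\label{eq:Sc}
\|S_c\ind_{Lx}\|\le2\|S\ind_{Lx}\|,\qquad
\{c_n\}_n\subset\sigma(S_c),\qquad
\sigma(S_c)\cap\mathbb T=\overline{\{c_n\}_n}\cap\mathbb T.
\end{equation}

\begin{lemma}\label{lm:sparse}
Let $\Omega\subset\mathbb D^{\mathbb N}$ be a compact set which contains $0$
and in which the finitely supported sequences are dense. Then there is a
normal $T\in\re(X)$ such that $\Sigma(T)=\bigcup_{c\in\Omega}\sigma(S_c)$. If
$\Omega$ consists of real sequences, $T$ is self-adjoint.
\end{lemma}
\proof
Choose finitely supported $c^j\in\Omega$ such that each point of $\Omega$ is
the limit of a subsequence of $(c^j)$. Let $E_j\subset X_0$ be a compact set
which contains $e$ and the sets $W^3F_n$ with $c^j_n\ne0$. Let $K_j$ be an
increasing sequence of compact neighborhoods of $e$ in $X_0$ whose interiors
cover $X_0$. Since $X_0$ is not compact, there are $z_j\in X_0$ such that
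$K_jE_jz_j\cap E_iz_i=\emptyset$ for $i<j$. In particular $z_j\to\infty$. Set
\[
T=\sum_jR_{z_j}^*S_{c^j}R_{z_j}\in\re(X).
\]
Let $L\subset X$ be compact. If $Lx$ meets $E_iz_i$ and $E_jz_j$ with $i<j$,
then $LL^{-1}\cap X_0\not\subset K_j$. This bounds $j$, and so $x$ lies in a
compact set depending only on $L$. For all other $x$, the set $Lx$ meets at
most one $E_jz_j$, and if it meets $E_jz_j$ then
\begin{equation}\label{eq:bump}
R_xTR_x^*\ind_L=R_yS_{c^j}R_y^*\ind_L,\qquad y=xz_j^{-1}.
\end{equation}
Taking $x=z_j$ along a subsequence with $c^j\to c$, we see that each $S_c$
with $c\in\Omega$ is a localization of $T$ at a point of $\delta X$.

Conversely, assume $\vk.T\ne0$ and let $x$ tend to $\vk$ along an
ultrafilter. By Lemma \ref{lm:pt} there are a compact $L_0$ and $\eta>0$ such
that eventually $\|T\ind_{L_0x}\|\ge\eta$. Then $L_0x$ eventually meets
exactly one $E_jz_j$, and we obtain $j=j(x)$ and $y=y(x)$ as in
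\eqref{eq:bump}. By \eqref{eq:Sc} we have $2\|S\ind_{L_0y(x)}\|\ge\eta$, so
$y(x)$ stays in a compact set because of \eqref{eq:ghost}. Hence $y(x)$
converges to some $y_0\in X$, and $c^{j(x)}$ converges to some $c\in\Omega$.
Using \eqref{eq:bump} for all $L\supset L_0$, we get
$\vk.T=R_{y_0}S_cR_{y_0}^*$. The case $\vk.T=0$ corresponds to $c=0$.
\qed

\noindent{\bf End of the proof of Theorem \ref{th:exact}:}
Let $\Omega$ consist of $0$ and, for each $n$, of the sequence whose $n$-th
term is $1-1/n$ and whose other terms vanish. By \eqref{eq:Sc}, the set
$\Sigma(T)$ from Lemma \ref{lm:sparse} contains all the numbers $1-1/n$ but
not $1$. So (4) fails.

Now let $A\subset\mathbb T$ be a nonempty analytic set (for the empty set
take $T=0$). Thus $A=F(\mathbb N^{\mathbb N})$ with $F$ continuous. Index the
blocks $S_n$ by the nonempty finite sequences $s$ of positive integers, and
let $\lambda_s=F(s,1,1,\dots)\in A$. If $\alpha$ is an empty, finite or
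infinite sequence, set $c^\alpha_s=\lambda_s$ when $s$ is an initial segment
of $\alpha$, and $c^\alpha_s=0$ otherwise. The supports of the $c^\alpha$ are
exactly the sets of indices which are totally ordered by extension and stable
under taking nonempty initial segments. These are closed conditions, so the
set $\Omega$ of all $c^\alpha$ satisfies the hypotheses of Lemma
\ref{lm:sparse}. By \eqref{eq:Sc}, $\sigma(S_{c^\alpha})\cap\mathbb T$
consists of some of the $\lambda_s$ and, if $\alpha$ is infinite, of their
limit $F(\alpha)$. Hence $\Sigma(T)\cap\mathbb T=A$. Since $\mathbb T$ has
analytic subsets which are not Borel, (5) fails.
\qed

\PAR\label{ss:graph}
{\bf Schr\"odinger operators on graphs.} Let $X$ be an infinite connected
graph of bounded degree. Split its edges into finitely many matchings, and
let $I$ be the family of the corresponding involutions of $X$. They generate
a discrete group $G$ which acts transitively, and
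$\Delta=\sum_{s\in I}(1-U_s)$. Here $\cc=\ell_\infty(X)$, and $\re$ is the
algebra of band-dominated operators.

The limit operator maps $T\mapsto\vk.T$ of \cite{SW} are unital
$*$-representations of $\re$. They vanish on the ideal $\rj$ of ghosts, the
operators in $\re$ whose matrix entries tend to zero at infinity. If $X$ has
Property A, then $\se(T)=\bigcup_\vk\sigma(\vk.T)$ for all $T\in\re$
\cite{SW}. If it does not, then $\rj$ contains a non-compact operator
\cite{RW}. Theorem \ref{th:graph} is therefore a consequence of the next
proposition.

\begin{proposition}\label{pr:schr}
Let $\rj$ be any proper closed ideal of $\re$ which contains a non-compact
operator. Then there is a real bounded $V$ such that $H=\Delta+V$ satisfies
$\min\se(H)\le0$, while the image of $H$ in $\re/\rj$ is positive and
invertible.
\end{proposition}
\proof
Let $S\in\rj$ be positive and not compact. By Theorem \ref{th:weyl} there are
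a cocycle $\rho$ and $\mu\in M_\rho$ with $\mu.S\ne0$. Then
$\omega_\mu(\bar\vf S\vf)\ne0$ for some $\vf\in\cc$, so the state
$\omega_\mu$ does not vanish on $\rj$. Since $s^2=e$, we have
$\rho_s\cdot s.\rho_s=1$ for $s\in I$, and hence
\[
H_0:=\Delta+\sum_s(\rho_s-1)=\sum_s(\rho_s-U_s)
=\frac12\sum_s(U_s-\rho_s)\rho_s^{-1}(U_s-\rho_s)\ge0.
\]
We have $\omega_\mu(H_0)=0$, because $U_s^\mu1=\rho_s$. Let $\omega$ be any
state of $\re$ with $\omega(H_0)=0$. Its cyclic vector $\xi$ satisfies
$U_s\xi=\rho_s\xi$ for $s\in I$, hence $U_g\xi=\rho_g\xi$ for all $g$ by the
cocycle identity. So $\omega(\vf U_g)=\omega(\vf\rho_g)$, and $\omega$ is
determined by its restriction to $\cc$.

Let $\mathcal S$ be the compact convex set of states of $\re$ which vanish on
$\rj$, and let $\mathcal S_0=\{\omega\in\mathcal S\mid\omega(H_0)=0\}$. By
what precedes, the restrictions to $\cc$ of the states from $\mathcal S_0$
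form a compact convex set, possibly empty, which does not contain $\mu$. The
Hahn--Banach theorem gives a real $V_1\in\cc$ with $\mu(V_1)=0$ and
$\omega(V_1)>0$ on $\mathcal S_0$. On the compact set
$\{\omega\in\mathcal S\mid\omega(V_1)\le0\}$ we then have
$\omega(H_0)\ge c$ for some $c>0$. Let $H=H_0+tV_1$, with $t>0$ and
$t\|V_1\|<c$. Then $\omega(H)>0$ for every $\omega\in\mathcal S$, so the
image of $H$ in $\re/\rj$ is positive and invertible. On the other hand
$\omega_\mu(H)=0$, so $\min\se(H)\le\min\sigma(\mu.H)\le0$.
\qed

\appendix
\section{Appendix}

We construct here the weight used in Section \ref{s:loc}. It is a regularized
exponential of a weighted word length.

\begin{lemma}\label{lm:w}
On a $\sigma$-compact locally compact group $G$ there is a continuous
function $w>0$ with $\int w\dd g=1$ such that
$\ell(g)=\sup_h|\log w(g^{-1}h)-\log w(h)|$ is bounded on compact sets and
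tends to zero as $g\to e$.
\end{lemma}
\proof
Let $K_1\subset K_2\subset\dots$ be compact symmetric neighborhoods of $e$
whose interiors cover $G$. Choose finite sets $F_n$ with
$K_1K_n\subset F_nK_1$. By induction,
$K_{n_1}\cdots K_{n_r}\subset F_{n_1}\cdots F_{n_r}K_1$. Let
$t_n=3^{-n}/\#F_n$ and
\[
w_0(h)=\sup\{t_{n_1}\cdots t_{n_r}\mid r\ge1,\ h\in K_{n_1}\cdots K_{n_r}\}.
\]
This is a Borel function with $0<w_0\le1$, and
\[
\int w_0\dd g\le|K_1|\sum_{r\ge1}\Big(\sum_{n\ge1}3^{-n}\Big)^r=|K_1|.
\]
If $g\in K_n$, then $w_0(g^{\pm1}h)\ge t_nw_0(h)$ for all $h$. So $m=\log w_0$
satisfies $|m(g^{-1}h)-m(h)|\le|\log t_n|$. Fix $b\in\cp$ and let $m_1=b*m$.
Then $m_1-m$ is bounded, and
\[
m_1(g^{-1}h)-m_1(h)=\int(gb-b)(k)\,\big(m(k^{-1}h)-m(h)\big)\dd k.
\]
If $K_n$ contains the supports of $b$ and $gb$, the absolute value of this
integral is at most $\|gb-b\|\,|\log t_n|$. Thus a suitable multiple of
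$\mathrm e^{m_1}$ has the required properties.
\qed

\end{document}
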